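\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\lev}{lev}
\newcommand{\seq}[2]{{}^{#1}#2}
\newcommand{\cat}{{}^\frown}

\title{Uncountable ordinals and big Ramsey degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma\v sulovi\'c and \v Sobot proved that the countable ordinals with finite big Ramsey degrees are those below $\omega^\omega$. We extend both halves of their theorem to uncountable ordinals. Every finite sum of finite products of strong limit cardinals of countable or weakly compact cofinality has finite big Ramsey degrees. Under $V=L$ there are no other examples, except possibly ordinals having a factor that is an infinite power of a singular cardinal of countable cofinality. Such powers can behave differently: if $\kappa$ is the supremum of $\omega$ measurable cardinals, then the ordinal $\kappa^\kappa$ has finite big Ramsey degrees, although $\kappa^\omega$ does not. We also compute the degrees exactly when all the cardinals involved are regular, and for every countable scattered chain of finite Hausdorff rank.

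\bigskip

\noindent\textbf{AMS Subj.\ Classification (2020): 03E02, 05D10, 03E10, 03E55}
\end{abstract}

\section{Introduction}

By Ramsey's theorem, every finite coloring of the $n$-element subsets of $\omega$ is constant on some copy of $\omega$. Most chains lack this property, and big Ramsey degrees, so named in \cite{KPT}, measure how badly it fails. For a chain $C$ let $T(n,C)$ be the least positive integer $t$ such that every finite coloring of $[C]^n$ takes at most $t$ values on $[X]^n$ for some $X\subseteq C$ isomorphic to $C$. If there is no such $t$, put $T(n,C)=\infty$. We say that $C$ \emph{has finite big Ramsey degrees} if $T(n,C)<\infty$ for all $n$.

\begin{THM}[Ma\v sulovi\'c, \v Sobot \cite{MS}]\label{thm.MS}
Let $\alpha$ be a countable ordinal and $2\le n<\omega$. Then $T(n,\alpha)<\infty$ if and only if $\alpha<\omega^\omega$.
\end{THM}

Boyland, Gasarch, Hurtig and Rust \cite{BGHR} later computed $T(n,\alpha)$ for all $\alpha<\omega^\omega$. Ma\v sulovi\'c \cite{M} and Dasilva Barbosa, Ma\v sulovi\'c and Nenadov \cite{DMN} showed that a countable scattered chain has finite big Ramsey degrees exactly when its Hausdorff rank is finite. The other countable chains have the same degrees as $\QQ$, and those were computed by Devlin \cite{Devlin}.

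All of this concerns countable chains. For uncountable \emph{cardinals} much follows from the classical partition calculus. Weakly compact cardinals have all degrees equal to $1$, and the canonization lemma of Erd\H os, Hajnal and Rado \cite{EHR} reduces singular strong limit cardinals to their cofinalities. In the negative direction we have the following theorem (see \cite{BDPS} for a discussion of $\omega_1$ in terms of big Ramsey degrees).

\begin{THM}[Todor\v cevi\'c \cite{Tod87}]\label{thm.tod}
If a regular uncountable cardinal $\lambda$ has a nonreflecting stationary subset, in particular if it is the successor of a regular cardinal, then $\lambda\not\longrightarrow[\lambda]^2_\lambda$. Hence $T(2,\lambda)=\infty$.
\end{THM}

In this paper we consider ordinals of arbitrary cardinality. Call the ordinals $\omega^{\omega^\gamma}$ \emph{prime}. Every infinite cardinal is prime. Every ordinal $\alpha$ is uniquely a finite nonincreasing sum of powers of $\omega$, and each of these is uniquely a finite nonincreasing product of primes. The primes that occur are the \emph{factors} of $\alpha$. So Theorem~\ref{thm.MS} says that a countable ordinal has finite big Ramsey degrees if and only if it has no factor other than $\omega$.

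We count $\omega$ as a strong limit cardinal and as weakly compact. A cardinal is \emph{tame} if it is a strong limit and its cofinality is weakly compact. A prime $\delta$ is \emph{exceptional} if it is not a cardinal and $|\delta|$ is an uncountable cardinal of cofinality $\omega$. We prove the following.

\bigskip

\noindent\textbf{Theorem} (Theorem~\ref{thm.main})\textbf{.} {\itshape Let $\alpha$ be an ordinal.

$(a)$ If every factor of $\alpha$ is a tame cardinal, then $T(n,\alpha)<\infty$ for all $n$.

$(b)$ $T(n,\alpha)=\infty$ for all $n\ge2$ if $\alpha$ has a factor $\delta$ such that
\begin{enumerate}
\item[(i)] $\delta$ is neither a cardinal nor exceptional; or
\item[(ii)] $T(2,\cf\delta)=\infty$; or
\item[(iii)] $\delta=\kappa^\gamma$ for a cardinal $\kappa>\cf\kappa=\omega$, and $T(2,\omega^\gamma)=\infty$.
\end{enumerate}

$(c)$ If $V=L$ and $\alpha$ has no exceptional factor, then $(a)$ or $(b)$ applies. Thus $\alpha$ has finite big Ramsey degrees if and only if all its factors are cardinals of countable or weakly compact cofinality.}

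\bigskip

Parts $(a)$ and $(b)$ are theorems of ZFC. For example, they show that no ordinal in $[\omega^\omega,\aleph_\omega)$ has finite big Ramsey degrees, while $\beth_\omega^2\cdot\omega+\beth_\omega$ does. If $\aleph_\omega$ is a strong limit, they decide every ordinal below the ordinal power $\aleph_\omega^{\aleph_\omega}$ (Corollary~\ref{cor.aleph}).

In Section~\ref{sec.prelim} we fix notation and show that the degrees of an ordinal are at least those of its factors. In Section~\ref{sec.poly} we prove $(a)$. As in \cite{MS}, we go through a product Ramsey theorem, here for several cardinals at once. Ordinary partition relations for products of uncountable cardinals were studied earlier by Baumgartner \cite{Baum} and Larson \cite{Larson}.

The negative half of Theorem~\ref{thm.MS} rests on Galvin's relation $\delta\not\longrightarrow[\omega,\omega^2,\omega^2,\omega^3,\omega^3,\ldots]^2$ for countable $\delta$; see \cite{Tod98} for a proof by oscillation. In Section~\ref{sec.power} we combine oscillation with the Milner--Rado paradox to obtain
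$$
\delta\not\longrightarrow[\kappa,\kappa^2,\kappa^2,\kappa^3,\kappa^3,\ldots]^2\qquad(\delta<\kappa^+)
$$
for every cardinal $\kappa$ of uncountable cofinality, regular or singular. Section~\ref{sec.main} contains the proof of the main result.

It is natural to expect that exceptional factors also force infinite degrees. In Section~\ref{sec.exc} we refute this from large cardinals: \emph{if $\kappa$ is the supremum of $\omega$ measurable cardinals, then $\kappa^\kappa$ has finite big Ramsey degrees.} We do not have a full classification of the exceptional primes. Section~\ref{sec.concl} states what remains open.

In Section~\ref{sec.exact} we give a formula for the exact degrees which covers all ordinals with weakly compact factors and all countable scattered chains of finite Hausdorff rank. This extends \cite{BGHR}. Together with Devlin's theorem it gives the degrees of every countable chain that has finite big Ramsey degrees.

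\section{Preliminaries}\label{sec.prelim}

Sums, products and powers are those of order types; cardinal exponentiation is never used. Thus $A\cdot B$ is $A\times B$ ordered antilexicographically. We write $\tp X$ for the order type of a well-ordered set $X$, and $C^*$ for the reverse of a chain $C$. A \emph{copy} of $C$ is a subchain isomorphic to $C$. Chains that embed into each other are \emph{equimorphic}; they have the same big Ramsey degrees.

The set of sequences of length $d$ from $X$ is $\seq dX$. The \emph{order pattern} of a sequence $(a_i)_{i<d}$ of ordinals is $\{(i,j):a_i\le a_j\}$.

If $\delta$ is prime, then the ordinals below $\delta$ are closed under multiplication, and $\rho\cdot\delta=\delta$ for $1\le\rho<\delta$. Consequently the factors of any finite sum of finite products of primes are among these primes. A prime of cardinality $\kappa$ is either $\kappa$ or of the form $\kappa^\gamma$ with $\gamma\ge\omega$.

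For a limit ordinal $\delta$ and $n\ge2$ we have
\begin{equation}\label{eq.mono}
T(2,\delta)\le T(n,\delta),
\end{equation}
as one sees by coloring an $n$-element set according to its first two elements \cite{MS}.

An ordinal $\alpha$ \emph{pins to} an ordinal $\delta$ if there is a map $p:\alpha\to\delta$ such that $\tp p[X]=\delta$ for every copy $X\subseteq\alpha$ of $\alpha$. This notion goes back to Specker; see \cite{GL}. Pinning is clearly transitive.

\begin{LEM}\label{lem.pin}
If $\alpha$ pins to $\delta$, then $T(n,\delta)\le T(n,\alpha)$ for all $n$.
\end{LEM}
\begin{proof}
Let $p$ be a pinning map and $\chi:[\delta]^n\to k$. For $s\in[\alpha]^n$ put $\chi'(s)=\chi(p[s])$ if $p$ is injective on $s$, and $\chi'(s)=0$ otherwise. If $X$ is a copy of $\alpha$, then $p[X]$ is a copy of $\delta$, and every value of $\chi$ on $[p[X]]^n$ is a value of $\chi'$ on $[X]^n$.
\end{proof}

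\begin{LEM}\label{lem.factor}
Every ordinal pins to each of its factors. Every limit ordinal pins to its cofinality.
\end{LEM}
\begin{proof}
Write $\alpha=\sigma+\omega^\beta+\tau$, where $\omega^\beta$ is one term of the nonincreasing sum, so that $\tau<\omega^{\beta+1}$. For $\rho<\omega^\beta$ we have $\rho+\tau<\omega^\beta+\tau$. Indeed, the left side is below $\omega^\beta$ if $\tau<\omega^\beta$, and equals $\tau$ otherwise. So every copy of $\alpha$ meets this term in a set of type $\omega^\beta$, and $\alpha$ pins to $\omega^\beta$.

Next write $\omega^\beta=\sigma\cdot\delta\cdot\tau$, where $\delta$ is one term of the nonincreasing product. Then $\tau=\delta^k\cdot\tau'$ with $k<\omega$ and $1\le\tau'<\delta$. Let $1\le\rho<\delta$. If $k=0$ then $\rho\tau<\delta$, and if $k>0$ then $\rho\tau=\tau<\delta^{k+1}$. In both cases $\rho\tau<\delta\tau$, so $\sigma\rho\tau<\omega^\beta$. Hence the projection $\sigma\times\delta\times\tau\to\delta$ is a pinning map.

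Finally, a copy of a limit ordinal $\delta$ is cofinal in $\delta$. So any nondecreasing surjection $\delta\to\cf\delta$ is a pinning map.
\end{proof}

\section{Adding and multiplying cardinals}\label{sec.poly}

A weakly compact $\kappa$ satisfies $\kappa\longrightarrow(\kappa)^j_\theta$ for all $j<\omega$ and $\theta<\kappa$. For singular cardinals we use the following form of the canonization lemma.

\begin{THM}[Erd\H os, Hajnal, Rado \cite{EHR}; see {\cite[\S28]{EHMR}}]\label{thm.can}
Let $\kappa$ be a singular strong limit cardinal, $\mu=\cf\kappa$, $N<\omega$, $\theta<\kappa$ and $c:\seq N\kappa\to\theta$. There are sets $B_i\subseteq\kappa$, $i<\mu$, such that:
\begin{itemize}
\item $B_i$ lies below $B_j$ and $|B_i|\le|B_j|$ for $i<j$, and $\sup_i|B_i|=\kappa$;
\item for $a\in B_{i_0}\times\dots\times B_{i_{N-1}}$ the color $c(a)$ depends only on $(i_0,\dots,i_{N-1})$ and the order pattern of $a$.
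\end{itemize}
\end{THM}

\begin{LEM}\label{lem.prod}
Let $K$ be a finite set of tame cardinals containing the cofinalities of its members, and let $N<\omega$. There is a $t<\omega$ such that for every finite coloring $\chi$ of $\prod_{\kappa\in K}\seq N\kappa$ there are sets $U_\kappa\subseteq\kappa$ of size $\kappa$ for which $\chi$ takes at most $t$ values on $\prod_{\kappa\in K}\seq N{U_\kappa}$.

If all members of $K$ are regular, we can arrange that on this set $\chi$ depends only on the order patterns of the components.
\end{LEM}
\begin{proof}
We use induction on $|K|$, for all $N$ simultaneously. The case $K=\varnothing$ is trivial. Let $\kappa=\max K$, $K'=K\setminus\{\kappa\}$ and $Z=\prod_{\nu\in K'}\seq N\nu$. Let $Q$ be the finite set of order patterns of length $N$. Color $a\in\seq N\kappa$ by the function $c(a)=\chi(\cdot,a)$ on $Z$. Since $|Z|<\kappa$ and $\kappa$ is a strong limit, $c$ has fewer than $\kappa$ values.

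Suppose that $\kappa$ is regular, hence weakly compact. Choose $U_\kappa$ of size $\kappa$ so that on $\seq N{U_\kappa}$ the function $c(a)$ depends only on the order pattern $q$ of $a$. Call this function $\chi_q$. Apply the induction hypothesis to the finite coloring $z\mapsto(\chi_q(z))_{q\in Q}$ of $Z$. If $t'$ is the bound for $K'$ and $N$, then $t=t'|Q|$ works. This also proves the last assertion.

Suppose that $\kappa$ is singular, so $\mu=\cf\kappa\in K'$. Take sets $B_i$ for $c$ as in Theorem~\ref{thm.can}. For $a$ with entries in $\bigcup_iB_i$ we can write $\chi(z,a)=\chi_q(z,\iota)$, where $q$ is the order pattern of $a$ and $\iota\in\seq N\mu$ lists the indices of the sets containing its entries. Put $\chi_q(z,\iota)=0$ if no $a$ corresponds to $q$ and $\iota$. Apply the induction hypothesis for $K'$ and $2N$, ignoring the superfluous coordinates, to the coloring $(z,\iota)\mapsto(\chi_q(z,\iota))_{q\in Q}$. This gives a bound $t'$ and sets $U_\nu$, $\nu\in K'$. The set $U_\kappa=\bigcup_{i\in U_\mu}B_i$ has size $\kappa$, and again $t=t'|Q|$ works.
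\end{proof}

\begin{THM}\label{thm.pos}
An ordinal whose factors are all tame cardinals has finite big Ramsey degrees.
\end{THM}
\begin{proof}
Let $\alpha$ be a sum of $s$ products, each of at most $r$ tame cardinals. Let $K$ consist of these cardinals and their cofinalities. Fix $n$, put $N=nr$, and take $t$ from Lemma~\ref{lem.prod}.

An element of $\alpha$ is given by the index of a summand and at most $r$ coordinates. For $\sigma\in\seq ns$ and $z=(z_\kappa)\in\prod_{\kappa\in K}\seq N\kappa$ let $E(\sigma,z)=\{x_0,\dots,x_{n-1}\}$ be defined as follows. The element $x_i$ lies in the summand $\sigma(i)$, and its $j$th coordinate is $z_\kappa(ir+j)$, where $\kappa$ is the $j$th cardinal of that summand, counting from $0$.

Given a finite coloring $\chi$ of $[\alpha]^n$, extend it by $0$ to smaller sets, and color $z$ by the tuple $(\chi(E(\sigma,z)))_\sigma$. Let the sets $U_\kappa$ be given by Lemma~\ref{lem.prod}. The elements of $\alpha$ whose coordinates all lie in the respective sets $U_\kappa$ form a copy of $\alpha$. Each $n$-element subset of this copy is $E(\sigma,z)$ for some $\sigma$ and some $z\in\prod_\kappa\seq N{U_\kappa}$. Hence $T(n,\alpha)\le s^nt$.
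\end{proof}

\section{Raising to an infinite power}\label{sec.power}

Let $\kappa$ be a cardinal with $\mu=\cf\kappa>\omega$. Fix a nondecreasing surjection $b:\kappa\to\mu$. Its fibers have order types $\theta_i<\kappa$, $i<\mu$. For $d<\omega$ we order $\seq d\kappa$ lexicographically, in type $\kappa^d$, and apply $b$ to sequences coordinatewise.

We define \emph{$m$-fans} in $\seq d\mu$ by recursion. A $0$-fan is a singleton. An $(m+1)$-fan is a union $\bigcup_{i\in J}Y_i$ of $m$-fans such that $J$ is unbounded in $\mu$ and, for some fixed sequence $s$, all members of $Y_i$ extend $s\cat i$. The \emph{stem} of a fan is the longest common initial segment of its members.

\begin{LEM}\label{lem.fan}
If $Y\subseteq\seq d\mu$ contains no $m$-fan, then $\tp b^{-1}[Y]<\kappa^m$.
\end{LEM}
\begin{proof}
We use induction on $d$, for all $m$ simultaneously. The cases $m=0$ and $d=0$ are trivial. Otherwise let $Y_i=\{t:i\cat t\in Y\}$, so that
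$$
\tp b^{-1}[Y]=\sum_{i<\mu}\tp(b^{-1}[Y_i])\cdot\theta_i .
$$
No $Y_i$ contains an $m$-fan, and there is an $i_0<\mu$ such that no $Y_i$ with $i\ge i_0$ contains an $(m-1)$-fan. For each $e<\omega$, the ordinals below $\kappa^e$ are closed under right multiplication by ordinals below $\kappa$, and under sums of fewer than $\mu$ terms. By the induction hypothesis the terms with $i<i_0$ therefore add up to less than $\kappa^m$, and the remaining terms add up to at most $\kappa^{m-1}$. The total is less than $\kappa^m$.
\end{proof}

For a finite sequence $t$ of ordinals let $R(t)$ be the set of maxima of its nonempty initial segments. Given $t$ and $t'$, list $R(t)\mathbin\triangle R(t')$ in increasing order, and cut the list into maximal runs of elements belonging to the same one of the two sets. Let $\osc(t,t')$ be the number of runs.

\begin{LEM}\label{lem.osc}
If $Y$ is an $m$-fan and $2\le k\le2m$, then $\osc(t,t')=k$ for some $t,t'\in Y$.
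\end{LEM}
\begin{proof}
Choose a word with $m$ zeros, $m$ ones and exactly $k$ maximal runs. Start with two fans $Y^0=Y^1=Y$ and read the word. On reading the letter $\varepsilon$, replace $Y^\varepsilon=\bigcup_{i\in J}Y_i$ by one of the fans $Y_i$, where $i$ exceeds all entries of both current stems. This extends the stem $s$ of $Y^\varepsilon$. It adds to $R(s)$ a nonempty block lying above all entries of both previous stems. At the end $Y^0=\{t\}$ and $Y^1=\{t'\}$. The set $R(t)\mathbin\triangle R(t')$ consists of the $2m$ successive blocks, distributed between $R(t)$ and $R(t')$ as the word prescribes.
\end{proof}

\begin{THM}\label{thm.neg}
Let $\kappa$ be a cardinal of uncountable cofinality and $\delta<\kappa^+$. There is a coloring $c:[\delta]^2\to\omega$ which, for every $m\ge1$, takes all the values $2,\dots,2m$ on every subset of type $\kappa^m$. In particular, $T(2,\delta)=\infty$ if $\delta\ge\kappa^\omega$.
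\end{THM}
\begin{proof}
By the theorem of Milner and Rado \cite{MR}, $\delta$ is a disjoint union of sets $X_d$, $d<\omega$, with $\tp X_d\le\kappa^d$. Let $\pi_d:X_d\to\seq d\mu$ be an embedding $X_d\hookrightarrow\seq d\kappa$ followed by $b$. Put $c(\{x,y\})=\osc(\pi_d(x),\pi_d(y))$ if $x,y\in X_d$, and give the other pairs color $0$.

Let $H\subseteq\delta$ have type $\kappa^m$. Since $\cf\kappa>\omega$, induction on $m$ shows that every partition of $\kappa^m$ into countably many parts has a part of type $\kappa^m$. So some $H\cap X_d$ has type $\kappa^m$. By Lemma~\ref{lem.fan} its image under $\pi_d$ contains an $m$-fan, and Lemma~\ref{lem.osc} applies.

If $\delta\ge\kappa^\omega$, the finite coloring $\min(c,2m)$ takes at least $2m-1$ values on every copy of $\delta$.
\end{proof}

For countable cofinality the pigeonhole step of this proof fails. In that case we can still lower the base of a power to $\omega$.

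\begin{THM}\label{thm.base}
If $\kappa$ is a cardinal with $\kappa>\cf\kappa=\omega$, then $\kappa^\gamma$ pins to $\omega^\gamma$ for every ordinal $\gamma$.
\end{THM}
\begin{proof}
Let $b:\kappa\to\omega$ be a nondecreasing surjection with $b^{-1}(0)=\{0\}$. Using the normal form to base $\kappa$, put $p(0)=0$ and
$$
p(\kappa^{\beta_1}\eta_1+\dots+\kappa^{\beta_r}\eta_r)=\omega^{\beta_1}b(\eta_1)+\dots+\omega^{\beta_r}b(\eta_r).
$$
Then $p$ maps $\kappa^\gamma$ into $\omega^\gamma$. It suffices to prove, for all $\rho$, $\gamma$ and $Y\subseteq\omega^\gamma$, that
$$
\tp Y<\omega^\rho\quad\text{implies}\quad\tp p^{-1}[Y]<\kappa^\rho .
$$
We use induction on $\rho$, and for fixed $\rho$ induction on $\gamma$. Only the case $\rho=\sigma+1$ needs an argument.

Cut $Y$ into convex pieces according to the leading term $\omega^\beta k$, with $0$ forming a piece of its own if $0\in Y$. The preimages of the pieces are ordered in the same way as the pieces. A piece $\{\omega^\beta k+y:y\in Y'\}$, where $Y'\subseteq\omega^\beta$ and $\beta<\gamma$, has a preimage of type $\tp p^{-1}[Y']\cdot\tp b^{-1}(k)$. This is less than $\kappa^{\sigma+1}$ by the induction on $\gamma$.

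Also cut $Y$ into finitely many convex sets $Z$ of type at most $\omega^\sigma$. For each $Z$ let $Z^\circ$ be the union of the pieces that are contained in a proper initial segment of $Z$. By the induction on $\rho$, the set $p^{-1}[Z^\circ]$ is a union of initial segments of type less than $\kappa^\sigma$. So its type is at most $\kappa^\sigma$. A piece not contained in any $Z^\circ$ contains a nonempty final segment of some $Z$, so there are only finitely many such pieces. Thus $\tp p^{-1}[Y]$ is a finite sum of ordinals below $\kappa^{\sigma+1}$, and is itself below $\kappa^{\sigma+1}$.
\end{proof}

\section{The main result}\label{sec.main}

\begin{THM}\label{thm.main}
Let $\alpha$ be an ordinal.

$(a)$ If every factor of $\alpha$ is a tame cardinal, then $T(n,\alpha)<\infty$ for all $n$.

$(b)$ $T(n,\alpha)=\infty$ for all $n\ge2$ if $\alpha$ has a factor $\delta$ such that
\begin{enumerate}
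\item[(i)] $\delta$ is neither a cardinal nor exceptional; or
\item[(ii)] $T(2,\cf\delta)=\infty$; or
\item[(iii)] $\delta=\kappa^\gamma$ for a cardinal $\kappa>\cf\kappa=\omega$, and $T(2,\omega^\gamma)=\infty$.
\end{enumerate}

$(c)$ If $V=L$ and $\alpha$ has no exceptional factor, then $(a)$ or $(b)$ applies. Thus $\alpha$ has finite big Ramsey degrees if and only if all its factors are cardinals of countable or weakly compact cofinality.
\end{THM}
\begin{proof}
$(a)$ This is Theorem~\ref{thm.pos}.

$(b)$ By Lemmas~\ref{lem.pin} and~\ref{lem.factor} and by \eqref{eq.mono}, it suffices to show that $T(2,\delta)=\infty$. In case (i) let $\kappa=|\delta|$, so $\kappa^\omega\le\delta<\kappa^+$. Use Theorem~\ref{thm.MS} if $\kappa=\omega$, and Theorem~\ref{thm.neg} otherwise. In case (ii) $\delta$ pins to $\cf\delta$. In case (iii) it pins to $\omega^\gamma$ by Theorem~\ref{thm.base}.

$(c)$ If some factor is not a cardinal, then (i) applies. Suppose that the cofinality $\lambda$ of some factor is not weakly compact. By Jensen's theorem \cite{Jensen}, in $L$ such a $\lambda$ has a nonreflecting stationary subset. So (ii) applies by Theorem~\ref{thm.tod}. In the remaining case every factor is a cardinal of weakly compact cofinality. It is then $\omega$ or a limit cardinal, so it is tame by GCH.
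\end{proof}

\begin{COR}\label{cor.aleph}
If $\omega^\omega\le\alpha<\aleph_\omega$, then $T(n,\alpha)=\infty$ for all $n\ge2$. If $\aleph_\omega$ is a strong limit, $\alpha<\aleph_\omega^{\aleph_\omega}$ and $n\ge2$, then $T(n,\alpha)<\infty$ if and only if $\alpha$ is a finite sum of ordinals $\aleph_\omega^{\,i}\cdot\omega^j$ with $i,j<\omega$.
\end{COR}
\begin{proof}
A prime strictly between $\omega$ and $\aleph_\omega$ satisfies (i) if it is not a cardinal. If it is a cardinal, it satisfies (ii) by Theorem~\ref{thm.tod}. This proves the first assertion. A prime strictly between $\aleph_\omega$ and $\aleph_\omega^{\aleph_\omega}$ is $\aleph_\omega^\gamma$ with $\omega\le\gamma<\aleph_\omega$, and satisfies (iii) by the first assertion. The remaining primes $\omega$ and $\aleph_\omega$ are tame.
\end{proof}

\section{An exceptional ordinal with finite degrees}\label{sec.exc}

Throughout this section $\kappa_0<\kappa_1<\cdots$ are uncountable measurable cardinals and $\kappa=\sup_l\kappa_l$. We show that $\kappa^\kappa$ has finite big Ramsey degrees. By contrast $T(2,\kappa^\omega)=\infty$, by Theorem~\ref{thm.main}$(b)$.

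The measures reduce a coloring to a function of countably many patterns. We then reduce to finitely many colors by Milliken's theorem, as in the usual proof of the Laver--Devlin theorem for $\QQ$. The closest earlier result we know is that of Gruenhut and Shelah \cite{GS}. They use well-founded trees to obtain countably many colors on a copy of a scattered chain inside a much larger one.

The \emph{level} $\lev\xi$ of $\xi<\kappa$ is the least $l$ with $\xi<\kappa_l$. The \emph{pattern} of a finite sequence from $\kappa$ consists of its order pattern and the levels of its entries. The next lemma is standard.

\begin{LEM}\label{lem.meas}
Given countably many finite colorings of the finite sequences from $\kappa$, there are sets $I_l\subseteq\{\xi:\lev\xi=l\}$ of size $\kappa_l$ such that on sequences from $\bigcup_lI_l$ each of the colorings depends only on the pattern.
\end{LEM}
\begin{proof}
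Fix normal measures on the $\kappa_l$. We find sets of measure one, so by countable completeness it suffices to treat one coloring and one pattern. Use induction on the largest level $l$ in the pattern. Color each increasing tuple of entries of level $l$ by the function it induces on the entries of lower levels. There are fewer than $\kappa_l$ such functions. By Rowbottom's theorem \cite[Theorem 7.17]{Kan} the function is the same for all tuples from a set of measure one. Apply the induction hypothesis to this function.
\end{proof}

Let $W$ be the tree of finite binary words. A map $e:W\to W$ is a \emph{strong embedding} if $e(w\cat i)$ extends $e(w)\cat i$ for all $w\in W$ and $i<2$, and there is an increasing $\ell:\omega\to\omega$ with $|e(w)|=\ell(|w|)$ for all $w$. Any $N$ nodes of a strong subtree lie in one of its strong subtrees of height $2N$. Hence Milliken's theorem has the following well-known consequence.

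\begin{THM}[Milliken \cite{Mil}; see {\cite[Chapter 6]{Tod10}}]\label{thm.mil}
For every $N$ there is an $M(N)<\omega$ such that every finite coloring of $\seq NW$ takes at most $M(N)$ values on $\seq N{e[W]}$ for some strong embedding $e$.
\end{THM}

Replacing $e$ by $w\mapsto e(0\cat w)$, we may always assume that $\ell(m)>m$ for all $m$.

Every ordinal $x$ with $0<x<\kappa^\kappa$ has a normal form
$$
x=\kappa^{\gamma_1}\eta_1+\dots+\kappa^{\gamma_r}\eta_r,\qquad\kappa>\gamma_1>\dots>\gamma_r,\quad0<\eta_i<\kappa .
$$
The \emph{pattern} of a finite set of such ordinals, listed in increasing order, consists of the lengths of their normal forms and the pattern of the sequence of all their exponents and coefficients. For $x$ as above put $m_0=\lev\gamma_1$ and $m_i=\lev\eta_i$ for $1\le i\le r$. Let
$$
A=\{x:m_0<m_1<\dots<m_r\}.
$$

\begin{LEM}\label{lem.A}
$\tp A=\kappa^\kappa$.
\end{LEM}
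\begin{proof}
For $\gamma<\kappa$ and $m<\omega$ let $A(\gamma,m)$ consist of $0$ and all $x<\kappa^\gamma$ with $m<m_1<\dots<m_r$. We show $\tp A(\gamma,m)=\kappa^\gamma$ by induction on $\gamma$. The zero and limit cases are clear. The set $A(\gamma+1,m)$ contains $\kappa^\gamma\eta+y$ whenever $\lev\eta>m$ and $y\in A(\gamma,\lev\eta)$, so its type is $\kappa^\gamma\cdot\kappa$.

If $\lev\eta>\lev\gamma$, then $A$ contains $\kappa^\gamma\eta+y$ for all $y\in A(\gamma,\lev\eta)$. So $\tp A\ge\kappa^\gamma$ for every $\gamma<\kappa$.
\end{proof}

\begin{LEM}\label{lem.code}
Let $n\ge1$ and $N=n(n+1)$. There are a finite set $E$ and a map $D$ from $\seq NW\times E$ to patterns with the following property. Let $e$ be a strong embedding with $\ell(m)>m$ for all $m$, and let $I_l\subseteq\{\xi:\lev\xi=l\}$ have size $\kappa_l$ for each $l$. Then there is an embedding $\Phi:A\hookrightarrow\kappa^\kappa\setminus\{0\}$ such that
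\begin{itemize}
\item all exponents and coefficients of members of $\Phi[A]$ lie in $\bigcup_lI_l$;
\item the pattern of every $n$-element subset of $\Phi[A]$ lies in $D[\seq N{e[W]}\times E]$.
\end{itemize}
\end{LEM}
\begin{proof}
Let $x\in A$, and let $w:\omega\to2$ be the characteristic function of $\{m_1,\dots,m_r\}$. For $0\le i\le r$ put $u_i=e(w{\upharpoonright}m_i)$. These words form a chain, $|u_i|=\ell(m_i)$, and $u_r(|u_i|)=1$ for $1\le i<r$. Let
\begin{equation}\label{eq.L}
\{l_1<\dots<l_k\}=\{l:|u_0|<l<|u_r|,\ u_r(l)=1\}\cup\{|u_r|\}.
\end{equation}
Say that a position $p\in\{1,\dots,k\}$ belongs to \emph{stage} $i$ if $|u_{i-1}|<l_p\le|u_i|$. Each of the stages $1,\dots,r$ is nonempty, and the last position $p$ of stage $i$ has $l_p=\ell(m_i)$. The first $i$ stages and their numbers $l_p$ depend only on $m_0,\dots,m_i$.

For $p$ in stage $i$ put $a_p=(\gamma_i,m_i)$; we compare such pairs lexicographically. Put $b_p=\eta_i$ if $p$ is the last position of stage $i$, and $b_p=0$ otherwise. Let
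$$
g_p(x)=(a_1,\dots,a_p),\qquad h_p(x)=(a_1,b_1,\dots,a_p,b_p).
$$
Note that $g_p(x)$ determines $m_0$, the stages of the positions up to $p$, and $l_1,\dots,l_p$.

Let $G_j$ be the set of all $g_p(x)$ with $m_0(x)=j$. Give it the Kleene--Brouwer order: $s<t$ if $s$ properly extends $t$, or if $s$ is smaller at the first difference. The tree $G_j$ has no infinite branch, because the $\gamma_i$ decrease from stage to stage, and the length of a stage is fixed once it has begun. So $G_j$ is well-ordered. Also $|G_j|\le\kappa_j<\kappa_{\ell(j)}$.

Let $H_l$ be the set of all $h_p(x)$ with $l_p(x)=l$, ordered lexicographically. Its members have length at most $2l$, so it is well-ordered. All ordinals occurring in them have level less than $l$, so $|H_l|<\kappa_l$.

We can therefore choose strictly increasing maps $\beta:G_j\to I_{\ell(j)}$ and $\xi:H_l\to I_l$, for all $j$ and $l$, such that $\beta[G_j]$ lies below $\xi[H_{\ell(j)}]$. Put
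$$
\Phi(x)=\kappa^{\beta(g_1(x))}\xi(h_1(x))+\dots+\kappa^{\beta(g_k(x))}\xi(h_k(x)).
$$
The exponents decrease and the coefficients are nonzero, so this is a normal form.

\medskip

Claim 1. $\Phi$ is strictly increasing.

\medskip

Proof. Let $x<y$ be in $A$, and use primes for the data of $y$. If the normal form of $x$ is an initial part of that of $y$, then the normal form of $\Phi(x)$ is a proper initial part of that of $\Phi(y)$. Otherwise let $i$ be the first index at which they differ. Then $(\gamma_i,m_i,\eta_i)<(\gamma'_i,m'_i,\eta'_i)$ lexicographically, and $\Phi(x)$ and $\Phi(y)$ have the same terms before stage $i$.

Suppose that $(\gamma_i,m_i)<(\gamma'_i,m'_i)$, and let $p$ be the first position of stage $i$. Either $g_p(x)<g_p(y)$ in the same $G_j$, or $p=1$ and $m_0<m'_0$. In both cases $\Phi(x)$ has the smaller exponent at $p$.

Otherwise $(\gamma_i,m_i)=(\gamma'_i,m'_i)$ and $\eta_i<\eta'_i$. The terms then agree before the last position $p$ of stage $i$. At $p$ the exponents agree and $h_p(x)<h_p(y)$ in the same $H_l$. So $\Phi(x)$ has the smaller coefficient at $p$. This proves Claim~1.

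\medskip

For $x<y$ in $A$ let $q$ be the largest $p$ with $g_p(x)=g_p(y)$, and let $d$ be the largest $p$ with $h_p(x)=h_p(y)$. Either number is $0$ if there is no such $p$.

\medskip

Claim 2. The pattern of $\{\Phi(x),\Phi(y)\}$ is determined by the words $u_0,u_r$ of $x$ and of $y$, the numbers $q$ and $d$, and the truth value of $a_{q+1}(x)<a_{q+1}(y)$ (taken to be false if either side is undefined). The rule which determines it does not depend on $e$ or on the sets $I_l$.

\medskip

Proof. The exponents of $\Phi(x)$ have level $|u_0|$. The length of its normal form and the levels of its coefficients are given by \eqref{eq.L}. The same holds for $y$. It remains to compare entries of equal level. Within one normal form these are just the exponents, which decrease. An exponent is smaller than any coefficient of the same level.

Consider $\beta(g_p(x))$ and $\beta(g_{p'}(y))$ of the same level. If $\min(p,p')\le q$, one sequence is an initial segment of the other. The exponents are then equal if $p=p'$, and otherwise the larger index gives the smaller exponent. If $p,p'>q$, they compare as $a_{q+1}(x)$ and $a_{q+1}(y)$ do.

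Consider $\xi(h_p(x))$ and $\xi(h_{p'}(y))$ of the same level. If $\min(p,p')\le d$, then $p=p'$ and they are equal. If $p,p'>d$, the sequences first differ at position $d+1$. By the proof of Claim~1, the sequence of $x$ is the smaller one. This proves Claim~2.

\medskip

For $0\le i\le r$ let $k_i$ be the number of positions of $x$ in its first $i$ stages, that is, the number of $p$ with $l_p\le|u_i|$. Then $q=k_i$ for some $i$. By the case analysis of Claim~1, $d$ is $k_{i'}$ or $k_{i'}-1$ for some $i'$. So, once $u_0$ and $u_r$ are known, $q$ and $d$ are specified by the two words $u_i,u_{i'}$ and one bit.

The pattern of an $n$-element subset of $\Phi[A]$ is thus computed by a fixed rule from two words for each element, and two words and two bits for each pair. This makes $N$ words, all in $e[W]$, and $n(n-1)$ bits. Let $E$ be the set of bit strings of this length. Let $D$ be the rule, with an arbitrary value where the rule does not produce a pattern.
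\end{proof}

\begin{THM}\label{thm.exc}
If $\kappa$ is the supremum of an increasing $\omega$-sequence of measurable cardinals, then the ordinal $\kappa^\kappa$ has finite big Ramsey degrees.
\end{THM}
\begin{proof}
Let $\chi$ be a finite coloring of $[\kappa^\kappa]^n$. For each choice of the lengths of $n$ normal forms, $\chi$ induces a coloring of finite sequences from $\kappa$. By Lemma~\ref{lem.meas} there are sets $I_l$ and a finite coloring $\chi^*$ of patterns such that $\chi(s)=\chi^*(\text{pattern of }s)$ whenever the members of $s$ are nonzero and have all their exponents and coefficients in $\bigcup_lI_l$.

Take $N$, $E$ and $D$ from Lemma~\ref{lem.code}. Apply Theorem~\ref{thm.mil} to the coloring $\bar u\mapsto(\chi^*(D(\bar u,\varepsilon)))_{\varepsilon\in E}$ to obtain $e$. Let $\Phi$ be the embedding given by Lemma~\ref{lem.code} for $e$ and the sets $I_l$. By Lemma~\ref{lem.A} the set $\Phi[A]$ is a copy of $\kappa^\kappa$, and $\chi$ takes at most $|E|\cdot M(N)$ values on it.
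\end{proof}

\section{Computing the degrees}\label{sec.exact}

A \emph{scheme} is a finite forest $F$ in which the roots, and the children of each vertex, are linearly ordered. Each vertex $v$ other than a leaf carries a sign and a weakly compact cardinal $\lambda_v$, possibly $\omega$. We require that the cardinals do not decrease from a root towards the leaves. Put $C(v)=1$ if $v$ is a leaf. If $v$ has children $w_1,\dots,w_r$, let $C(v)$ be
$$
(C(w_1)+\dots+C(w_r))\cdot\lambda_v\quad\text{or}\quad(C(w_1)+\dots+C(w_r))\cdot\lambda_v^*
$$
according to the sign of $v$. Let $C(F)$ be the sum of the chains $C(v)$ over the roots. The scheme is \emph{reduced} if
\begin{itemize}
\item $C(w)$ does not embed into $C(w')$ for distinct children $w,w'$ of a vertex; and
\item for consecutive roots $v,v'$, the chain $C(v)+C(v')$ embeds into neither $C(v)$ nor $C(v')$.
\end{itemize}

The representation of countable chains in the next lemma is essentially that of Laver \cite{Laver}, as used in \cite{DMN}.

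\begin{LEM}\label{lem.scheme}
Every ordinal whose factors are weakly compact, and every countable scattered chain of finite Hausdorff rank, is equimorphic to $C(F)$ for a reduced scheme $F$.
\end{LEM}
\begin{proof}
For an ordinal, take one path for each term $\delta_1\cdots\delta_r$ of the nonincreasing sum. Label it $\delta_r,\dots,\delta_1$ starting from the root, with positive signs, and end it with a leaf.

For countable chains all labels will be $\omega$. By induction on $h$, there are only finitely many such reduced trees of height at most $h$. We show that a chain of rank at most $h$ is equimorphic to a finite sum of chains given by these trees. This is clear for $h=0$. A chain of rank at most $h+1$ is a $\ZZ$-sum of chains of rank at most $h$. So by symmetry it suffices to treat an $\omega$-sum of chains given by reduced trees of height at most $h$. After finitely many terms, every tree that occurs does so infinitely often. This tail is equimorphic to $(C(w_1)+\dots+C(w_r))\cdot\omega$, where the $C(w_i)$ represent those equimorphism classes of its terms that are maximal under embeddability.

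Finally, whenever two consecutive roots violate the second condition, one of their trees can be deleted without changing the equimorphism class.
\end{proof}

We regard a point of $C(F)$ as a sequence $(v_0,\xi_1,v_1,\dots,\xi_d,v_d)$, where $v_0,\dots,v_d$ is a path from a root to a leaf and $\xi_i<\lambda_{v_{i-1}}$. Its \emph{nodes} are its initial segments $(v_0,\dots,\xi_i,v_i)$. For $i\ge1$ this node has \emph{sort} $\lambda_{v_{i-1}}$ and \emph{value} $\xi_i$. The nodes of a set $X\subseteq C(F)$ are the nodes of its points.

Call $X$ \emph{full} if every root is a node of $X$ and the following holds: whenever a node $s$ of $X$ ends in $v$ and $w$ is a child of $v$, there are $\lambda_v$ many $\xi$ such that $s\cat(\xi,w)$ is a node of $X$. By induction on the height, every full set contains a copy of $C(F)$.

Call $X$ \emph{separated} if distinct nodes of $X$ of the same sort have distinct values, and values of the same sort increase along each point. The \emph{diagram} of a finite separated set is obtained by replacing the values of each sort by $0,1,2,\dots$, preserving their order. For countable ordinals, diagrams play the role of the coloring rules of \cite{BGHR}.

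\begin{LEM}\label{lem.full}
If $F$ is reduced, then the range of every embedding $f:C(F)\hookrightarrow C(F)$ contains a full set.
\end{LEM}
\begin{proof}
We use the following observation.
\begin{quote}
$(*)$ If $C(v)$ is cut into fewer than $\lambda_v$ convex pieces, then one of them contains a copy of $C(v)$.
\end{quote}
Indeed, since $\lambda_v$ is regular, one piece is cofinal or coinitial, according to the sign of $v$. For a leaf the conclusion holds trivially.

Suppose first that $F$ has a single root $v$, and use induction on the height. We may assume that $v$ is not a leaf and, by symmetry, that its sign is positive. The range of $f$ is cofinal. Otherwise $(*)$ would embed $C(v)$ into $C(w)$ for a child $w$. Then $C(w)+C(w)$ would embed into $C(w)$, which is impossible for a nonempty scattered chain.

Fix a child $w$ and $\xi<\lambda_v$. The image of the summand $C(w)\times\{\xi\}$ is bounded above, so it meets fewer than $\lambda_v$ summands. By $(*)$ for $w$, it contains a copy of $C(w)$ inside one summand $C(w')\times\{\xi'\}$. Since $F$ is reduced, $w'=w$. By the induction hypothesis this copy contains a full subset of that summand. As $f$ is cofinal, the indices $\xi'$ are unbounded when $\xi$ varies. The union of all these sets is full.

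Now let $v_1,\dots,v_r$ be the roots. By $(*)$ there are indices $\varphi(i)$ such that $f[C(v_i)]\cap C(v_{\varphi(i)})$ contains a copy of $C(v_i)$. The map $\varphi$ is nondecreasing. If $i$ is the largest index with $\varphi(i)>i$, then $\varphi(i)=\varphi(i+1)=i+1$. So $C(v_i)+C(v_{i+1})$ embeds into $C(v_{i+1})$, a contradiction. Symmetrically, $\varphi(i)<i$ is impossible. Hence $\varphi$ is the identity, and the first part applies to each root.
\end{proof}

Take a variable $y$, and a variable $x_\lambda$ for each cardinal in $F$. Define power series by $P_v=y$ for a leaf $v$, and otherwise
$$
P_v=\exp\Big(\int_0^{x_{\lambda_v}}\sum_{w\text{ child of }v}P_w\;dx_{\lambda_v}\Big)-1 .
$$
Let $\Lambda$ be the linear functional on polynomials that sends $\prod_\lambda x_\lambda^{N_\lambda}$ to $\prod_\lambda N_\lambda!$.

\begin{THM}\label{thm.exact}
Let $F$ be a reduced scheme with $C(F)$ infinite. Then $T(n,C(F))$ is the number of $n$-element diagrams, and
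$$
T(n,C(F))=\Lambda\Big([y^n]\prod_{v\text{ root of }F}(1+P_v)\Big).
$$
\end{THM}
\begin{proof}
Let $\chi$ be a finite coloring of $[C(F)]^n$. A separated set is determined by its diagram and its sets of values of each sort, and there are finitely many $n$-element diagrams. By Lemma~\ref{lem.prod} there are sets $U_\lambda\subseteq\lambda$ of size $\lambda$ such that, on separated sets whose values of each sort $\lambda$ lie in $U_\lambda$, the color depends only on the diagram.

Consider the pairs $(s,w)$ where $s$ is a node ending in a vertex labelled $\lambda$ and $w$ is a child of that vertex. There are at most $\lambda$ of them, since the labels do not decrease along paths. Assign to them disjoint sets $U_{s,w}\subseteq U_\lambda$ of size $\lambda$. Let $X$ consist of the points along which values of the same sort increase, and whose nodes $s\cat(\xi,w)$ all satisfy $\xi\in U_{s,w}$. Then $X$ is full and separated. It contains a copy of $C(F)$, and on this copy $\chi$ depends only on the diagram. This gives the upper bound.

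For the lower bound, color separated sets by their diagrams, and other sets arbitrarily. By Lemma~\ref{lem.full} it suffices to realize every diagram in every full set. List the nodes of the diagram, other than roots, by increasing sort, and within a sort by increasing value. Each node then comes after its initial segments. Choose corresponding nodes of the full set in this order, each time taking a value greater than all earlier values of the same sort.

It remains to count. We claim that $P_v$ is the generating function of the nonempty diagrams in $C(v)$, exponential in the numbers of nodes of each sort and ordinary in the number of points. This is clear for a leaf. Otherwise such a diagram is a nonempty set of labelled components. Each component consists of a child $w$, a nonempty diagram in $C(w)$, and one more node of sort $\lambda_v$, whose value is the least of that sort in the component. Adjoining a least label corresponds to integration, and forming nonempty sets corresponds to $\exp(\cdot)-1$. Finally, a diagram in $C(F)$ is a labelled product of possibly empty diagrams, one for each root.
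\end{proof}

\begin{EX}
Write $x=x_\omega$. For $\omega\cdot m$ the product is $e^{mxy}$, which gives the value $m^n$ from \cite{MS}. For $\omega^2$ it is $\exp(x^2y/2!+x^3y^2/3!+\cdots)$, which gives the known values $1,4,26,\dots$. For $\ZZ\cdot\omega$ the exponent is doubled, so $T(2,\ZZ\cdot\omega)=14$. For an uncountable weakly compact $\lambda$, the ordinal $\lambda\cdot\omega$ gives $\exp(x(e^{x_\lambda y}-1))$. Hence $T(n,\lambda\cdot\omega)$ is the $n$th ordered Bell number.
\end{EX}

\section{Concluding remarks}\label{sec.concl}

Theorem~\ref{thm.main} falls short of a ZFC classification of all ordinals in two respects.

First, $V=L$ is used in $(c)$, though only to decide the case of cardinals. The proof needs two facts about cardinals up to $|\alpha|$: limit cardinals are strong limits, and $T(2,\lambda)=\infty$ for every regular $\lambda$ that is not weakly compact. Under GCH the second fact holds for all successor cardinals \cite{EHR}. So GCH suffices below the first inaccessible cardinal. We do not know whether a regular cardinal with finite big Ramsey degrees must be weakly compact.

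Second, the exceptional primes are only partly classified. Theorem~\ref{thm.base} gives many with infinite degrees. Theorem~\ref{thm.exc} shows that ZFC does not prove this for all of them, provided that the existence of infinitely many measurable cardinals is consistent. Under GCH the least ordinal that we leave undecided is $\aleph_\omega^{\aleph_\omega}$. Does it have finite big Ramsey degrees in $L$?

\begin{thebibliography}{99}

\bibitem{BDPS} D. Barto\v sov\'a, M. D\v zamonja, R. Patel, L. Scow. Big Ramsey degrees in ultraproducts of finite structures. arXiv:2211.12936.

\bibitem{Baum} J. E. Baumgartner. Partition relations for uncountable ordinals. Israel J. Math. 21 (1975), 296--307.

\bibitem{BGHR} J. Boyland, W. Gasarch, N. Hurtig, R. Rust. Big Ramsey degrees of countable ordinals. arXiv:2305.07192.

\bibitem{DMN} K. Dasilva Barbosa, D. Ma\v sulovi\'c, R. Nenadov. A short note on the characterization of countable chains with finite big Ramsey spectra. arXiv:2305.02648.

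\bibitem{Devlin} D. Devlin. Some partition theorems and ultrafilters on $\omega$. Ph.D. thesis, Dartmouth College, 1979.

\bibitem{EHMR} P. Erd\H os, A. Hajnal, A. M\'at\'e, R. Rado. Combinatorial Set Theory: Partition Relations for Cardinals. North-Holland, 1984.

\bibitem{EHR} P. Erd\H os, A. Hajnal, R. Rado. Partition relations for cardinal numbers. Acta Math. Acad. Sci. Hungar. 16 (1965), 93--196.

\bibitem{GL} F. Galvin, J. Larson. Pinning countable ordinals. Fund. Math. 82 (1975), 357--361.

\bibitem{GS} E. Gruenhut, S. Shelah. Uniforming $n$-place functions on $T\subseteq\mathrm{ds}(\alpha)$. arXiv:0906.3055.

\bibitem{Jensen} R. B. Jensen. The fine structure of the constructible hierarchy. Ann. Math. Logic 4 (1972), 229--308.

\bibitem{Kan} A. Kanamori. The Higher Infinite, 2nd ed. Springer, 2003.

\bibitem{KPT} A. S. Kechris, V. G. Pestov, S. Todor\v cevi\'c. Fra\"\i ss\'e limits, Ramsey theory, and topological dynamics of automorphism groups. Geom. Funct. Anal. 15 (2005), 106--189.

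\bibitem{Larson} J. A. Larson. Partition theorems for certain ordinal products. In: Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975.

\bibitem{Laver} R. Laver. An order type decomposition theorem. Ann. of Math. 98 (1973), 96--119.

\bibitem{M} D. Ma\v sulovi\'c. Big Ramsey spectra of countable chains. Order 40 (2023), 237--256.

\bibitem{MS} D. Ma\v sulovi\'c, B. \v Sobot. Countable ordinals and big Ramsey degrees. Combinatorica 41 (2021), 425--446.

\bibitem{Mil} K. R. Milliken. A Ramsey theorem for trees. J. Combin. Theory Ser. A 26 (1979), 215--237.

\bibitem{MR} E. C. Milner, R. Rado. The pigeon-hole principle for ordinal numbers. Proc. London Math. Soc. (3) 15 (1965), 750--768.

\bibitem{Tod87} S. Todor\v cevi\'c. Partitioning pairs of countable ordinals. Acta Math. 159 (1987), 261--294.

\bibitem{Tod98} S. Todor\v cevi\'c. Oscillations of sets of integers. Adv. in Appl. Math. 20 (1998), 220--252.

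\bibitem{Tod10} S. Todor\v cevi\'c. Introduction to Ramsey Spaces. Princeton University Press, 2010.

\end{thebibliography}

\end{document}
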